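\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Vol}{\operatorname{Vol}}

\subjclass{53A10, 53C42.}

\begin{document}

\title[Spherical Bernstein theorem]{An elementary proof of the spherical Bernstein theorem of Jost, Xin and Yang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the spherical and the Euclidean Bernstein theorem of Jost, Xin and Yang for minimal submanifolds of arbitrary dimension and codimension with slope $v\le 3$. Both follow from one pointwise inequality: on a minimal graph with $v\le3$, the Laplacian of $v^9$ controls the flat Laplacian of the graphing function. The proof uses the Cauchy--Schwarz inequality, the maximum principle, basic facts about harmonic functions and the monotonicity formula.
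\end{abstract}

\maketitle

\section{Introduction}

The Bernstein problem in higher codimension asks how far the normal planes of a minimal submanifold must turn if it is not totally geodesic. It can be posed for compact submanifolds of the sphere and for entire graphs in Euclidean space. The turning of an oriented $m$-plane $N$ away from a reference plane $Q_0$ is measured by the inner product $\langle N,Q_0\rangle$ of the corresponding unit $m$-vectors. For the graph of $f:\R^n\to\R^m$, with $Q_0=\{0\}\times\R^m$, this number is, up to sign, the reciprocal of the \emph{slope}
$$v=\big[\det(I+Df^TDf)\big]^{1/2}.$$

In codimension one, an entire minimal graph of bounded slope is affine, by Moser's theorem \cite{m}. The cone of Lawson and Osserman \cite{l-o}, which has slope $9$, shows that in higher codimension the size of the bound matters. After the work of Fischer-Colbrie \cite{fc} and Hildebrandt--Jost--Widman \cite{h-j-w}, flatness was proved for $\sup v<2$ by Jost--Xin \cite{j-x} and for $\sup v<3$ by Jost--Xin--Yang \cite{j-x-y1}. The last three authors then reached the endpoint.

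\begin{thm}[\cite{j-x-y2}]\label{t1}
Let $M^{n-1}$ be a compact oriented minimal submanifold of $S^{n+m-1}$. If there is an oriented $m$-plane $Q_0$ with $\langle N,Q_0\rangle\ge 1/3$ for every normal $m$-plane $N$ of $M$, then $M$ is totally geodesic.
\end{thm}

Here $M$ has no boundary and may be immersed. The Euclidean counterpart is the following.

\begin{thm}[\cite{j-x-y2}]\label{t2}
Let $f:\R^n\to\R^m$ be a smooth map whose graph is minimal. If $v\le 3$ everywhere, then $f$ is affine.
\end{thm}

The proof in \cite{j-x-y2} has three parts. The first is the inequality $\De v\ge0$. It rests on two constrained extremal problems, the harder of which takes several pages in \cite[Lemma 3.2]{j-x-y1}. The second excludes the case of equality, using Jordan angle spaces, Nomizu's theorem on smooth eigenspaces and the Codazzi equations. The third deduces Theorem \ref{t2} from Theorem \ref{t1} through the regularity of tangent cones at infinity and Allard's theorem.

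This note replaces all three parts. Let $\De$ be the Laplacian of a minimal graph and $\De_0$ the flat Laplacian of its domain. We show that
\begin{equation}\label{key}
\De(v^9)\ge c\,|\De_0f|^2\qquad\text{wherever } v\le3,
\end{equation}
with $c=c(n,m)>0$. Taking a power of $v$ provides a large gradient term. With this term and a remark on signs, the two extremal problems reduce to the Cauchy--Schwarz inequality. The right side of \eqref{key} then settles the case of equality: if $v$ is constant, $f$ is harmonic in the ordinary sense, and the maximum principle applies to $Df$. For an entire graph, \eqref{key} makes the blow-downs harmonic, hence linear, so no regularity theory for minimal submanifolds is needed.

Several ingredients come from earlier work. The formula for $\De\log v$, which we rederive, is due to Fischer-Colbrie \cite{fc} and Wang \cite{w}. Its terms are sorted by index type as in \cite{j-x-y1,j-x-y2}. The use of the maximum principle on a cone is as in \cite{fc}, and blowing down goes back to Fleming \cite{f}. A related later result is that of Ding--Jost--Xin \cite[\S7]{d-j-x}, who obtain a Bernstein theorem from the subharmonicity of $\log v$ under a condition on the $2$-dilation of $f$. As I recall it, their treatment of the borderline case also passes through the Euclidean harmonicity of $f$, and I claim no priority for that idea.

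In Section \ref{s2} we compute the derivatives of $v$. Section \ref{s3} contains the proof of \eqref{key}, and Section \ref{s4} the proofs of the two theorems.

\section{Singular values and the slope function}\label{s2}

Let $f$ be a smooth map from an open subset of $\R^n$ to $\R^m$ whose graph is minimal. Subscripts on $f$ denote partial derivatives. The induced metric is $g_{ij}=\delta_{ij}+f_i\cdot f_j$, and $v=\sqrt{\det(g_{ij})}\ge1$. All coordinate functions of $\R^{n+m}$ are harmonic on the graph. Hence, summing over repeated indices,
\begin{equation}\label{mss}
\De=g^{kl}\partial_k\partial_l,\qquad g^{kl}f_{kl}=0.
\end{equation}

In this section and the next we may assume $m=n$. Indeed, adding zero components or dummy variables to $f$ preserves minimality, $v$, $\De(v^9)$ and $|\De_0f|$. Fix a point. After orthogonal changes of coordinates in the domain and the target, we have $f^i_j=\la_i\delta_{ij}$ there, where $\la_i\ge0$ are the singular values of $Df$. At this point put
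\begin{equation}\label{h}
\mu_i=\sqrt{1+\la_i^2},\qquad h_{i,jk}=h_{i,kj}=\frac{f^i_{jk}}{\mu_i\mu_j\mu_k}.
\end{equation}
Then $g^{ij}=\mu_i^{-2}\delta_{ij}$ and $v=\prod_i\mu_i$.

\begin{lem}[\cite{fc,w}]\label{l0}
At the chosen point,
\begin{align*}
|\nabla\log v|^2&=\sum_i\Big(\sum_j\la_jh_{j,ij}\Big)^2,\\
\De\log v&=\sum_{i,j,k}\big(h_{i,jk}^2+\la_i\la_jh_{i,jk}h_{j,ik}\big).
\end{align*}
\end{lem}

\begin{proof}
Everywhere we have $\partial_k\log v=g^{ij}f_i\cdot f_{jk}$. At the point this equals $\mu_k\sum_j\la_jh_{j,jk}$, which gives the first formula. Differentiating \eqref{mss} gives $g^{kl}f_{jkl}=-(\partial_jg^{kl})f_{kl}$, so
$$\De\log v=g^{kl}g^{ij}f_{il}\cdot f_{jk}+g^{kl}(\partial_lg^{ij})\,f_i\cdot f_{jk}-g^{ij}(\partial_jg^{kl})\,f_i\cdot f_{kl}.$$
At the point, without summation,
$$f_i\cdot f_{jk}=\la_i\mu_i\mu_j\mu_kh_{i,jk},\qquad
\partial_kg^{ij}=-\frac{\mu_k}{\mu_i\mu_j}\big(\la_ih_{i,jk}+\la_jh_{j,ik}\big).$$
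With $P=\sum\la_i\la_jh_{i,jk}h_{j,ik}$, the three terms are therefore
$$\sum(1+\la_i^2)h_{i,jk}^2,\qquad -\sum\la_i^2h_{i,jk}^2-P,\qquad 2P,$$
and their sum is as claimed.
\end{proof}

\section{Subharmonic functions}\label{s3}

Suppose that $v\le3$ at the chosen point. For any index $i$, write
$$a=\la_i,\qquad \rho^2=\sum_{j\ne i}\la_j^2\quad(\rho\ge0).$$
Since $(1+a^2)(1+\rho^2)\le v^2\le9$, we have $\rho^2\le(8-a^2)/(1+a^2)$. The identities
\begin{align*}
4(1+a^2)-a^2(8-a^2)&=(a^2-2)^2,\\
2(1+a^2)-(a^2-2)(8-a^2)&=(a^2-4)^2+2
\end{align*}
then give
\begin{equation}\label{ar}
a^2\rho^2\le4,\qquad (a^2-2)\rho^2<2,
\end{equation}
the second inequality being trivial when $a^2\le2$.

In Lemma \ref{l0}, separate the coefficients with three distinct indices from the others. This gives
\begin{equation}\label{split}
\frac{\De(v^9)}{9v^9}=\De\log v+9|\nabla\log v|^2=2\sum_{i<j<k}I_{ijk}+\sum_iII_i,
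\end{equation}
where
\begin{align*}
I_{ijk}={}&h_{i,jk}^2+h_{j,ki}^2+h_{k,ij}^2\\
&+\la_i\la_jh_{i,jk}h_{j,ki}+\la_j\la_kh_{j,ki}h_{k,ij}+\la_k\la_ih_{k,ij}h_{i,jk},\\
II_i={}&(1+\la_i^2)h_{i,ii}^2+9\Big(\sum_j\la_jh_{j,ij}\Big)^2\\
&+\sum_{j\ne i}\Big(h_{i,jj}^2+2\la_i\la_jh_{i,jj}h_{j,ij}+(2+\la_j^2)h_{j,ij}^2\Big).
\end{align*}

\begin{lem}\label{l1}
If $v\le3$, then $I_{ijk}\ge0$ for distinct $i,j,k$.
\end{lem}

\begin{proof}
Put $x=h_{i,jk}$, $y=h_{j,ki}$, $z=h_{k,ij}$. Among three real numbers, some two have a nonnegative product. As $I_{ijk}$ is symmetric in its indices, we may assume $yz\ge0$. By Cauchy--Schwarz and \eqref{ar},
$$|\la_ix(\la_jy+\la_kz)|\le a\rho\,|x|\sqrt{y^2+z^2}\le x^2+y^2+z^2.$$
Hence $I_{ijk}\ge\la_j\la_kyz\ge0$.
\end{proof}

\begin{lem}\label{l2}
There is $c_1=c_1(n)>0$ such that $II_i\ge c_1\sum_jh_{i,jj}^2$ whenever $v\le3$.
\end{lem}

\begin{proof}
The set of $(\la_1,\dots,\la_n)$ with $v\le3$ is compact. So it suffices to show, for each such $\la$, that $II_i$ is a positive definite quadratic form in the variables
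$$x=h_{i,ii},\qquad y_j=h_{j,ij},\qquad z_j=h_{i,jj}\qquad(j\ne i).$$
All sums below run over indices different from $i$. Put
$$t_j=\la_jy_j,\qquad s=\sum t_j,\qquad T=\sum t_j^2,\qquad Y=\sum y_j^2.$$
Completing the square in $z_j$, we get
\begin{equation}\label{sq}
II_i=(1+a^2)x^2+9(ax+s)^2+\sum(z_j+at_j)^2+2Y-(a^2-1)T.
\end{equation}
If $Y=0$, this is at least $x^2+\sum z_j^2$. It remains to prove that $II_i>0$ when $Y>0$.

Write $s=(ax+s)-ax$. By Cauchy--Schwarz and $1+a^2\le9$,
$$s^2\le(1+a^2)\big(x^2+(ax+s)^2\big)\le(1+a^2)x^2+9(ax+s)^2.$$
Thus \eqref{sq} gives
$$II_i\ge s^2+2Y-(a^2-1)T,$$
which is positive if $a\le1$. Let $a>1$. Again by Cauchy--Schwarz, $s^2\le(\sum|t_j|)^2\le\rho^2Y$, and so
$$2T\le\sum_{j,l}\big(t_jt_l+|t_jt_l|\big)=s^2+\Big(\sum|t_j|\Big)^2\le s^2+\rho^2Y.$$
Consequently
$$II_i\ge\tfrac12\big(4-(a^2-1)\rho^2\big)Y+\tfrac12(3-a^2)s^2.$$
If $a^2\le3$, the right side is positive, because $a^2\rho^2\le4$ implies $(a^2-1)\rho^2<4$. If $a^2>3$, we use $s^2\le\rho^2Y$ and \eqref{ar} to obtain
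\[
II_i\ge\big(2-(a^2-2)\rho^2\big)Y>0.\qedhere
\]
\end{proof}

\begin{pro}\label{p}
There is $c=c(n,m)>0$ such that, on any minimal graph,
$$\De(v^9)\ge c\,|\De_0f|^2$$
at every point where $v\le3$.
\end{pro}

\begin{proof}
By \eqref{split} and Lemmas \ref{l1} and \ref{l2}, $\De(v^9)\ge9c_1\sum_{i,j}h_{i,jj}^2$. By \eqref{h}, $\De_0f^i=\mu_i\sum_j\mu_j^2h_{i,jj}$. Since every $\mu_j\le3$, it follows that $|\De_0f|^2\le3^6n\sum_{i,j}h_{i,jj}^2$.
\end{proof}

\noindent{\bf Remark.} One cannot replace $|\De_0f|^2$ by $\sum h_{i,jk}^2$ in this argument, since $I_{123}=(h_{1,23}+h_{2,13})^2+h_{3,12}^2$ is degenerate for $\la=(\sqrt2,\sqrt2,0,\dots,0)$. This degeneracy is what leads to the Codazzi equations in \cite{j-x-y2}. It does no harm here, because $\De_0f$ involves no coefficient with three distinct indices.

\section{Bernstein theorems}\label{s4}

We begin with the spherical case.

\begin{proof}[Proof of Theorem \ref{t1}]
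We may assume that $M$ is connected. The cone $C=M\times(0,\infty)$, immersed in $\R^{n+m}$ by $(p,t)\mapsto tp$, is minimal. Its tangent plane does not depend on $t$, and its normal planes are those of $M$. Choose orthonormal coordinates with $Q_0=\{0\}\times\R^m$.

The projection $C\to Q_0^\perp=\R^n$ has Jacobian $|\langle TC,Q_0^\perp\rangle|=|\langle N,Q_0\rangle|\ge1/3$ in absolute value. Hence $C$ is locally the graph of a map $f$. On a graph this Jacobian equals $1/v$, so $v\le3$. The matrix $Df$ is determined by the tangent plane. Therefore $v$ and the entries of $Df$ are globally defined functions on $C$ which do not depend on $t$. As $M$ is compact, each of them attains its maximum.

By Proposition \ref{p}, $v^9$ is subharmonic on $C$, so it is constant by the strong maximum principle. The same proposition now gives $\De_0f=0$ on every local graph. Thus each entry of $Df$ is harmonic in the local coordinates $x\in\R^n$, and it too is constant by the strong maximum principle. So the tangent plane of $C$ is a fixed $n$-dimensional subspace $V$. The position vector is tangent to a cone, so $M$ lies in the great $(n-1)$-sphere $V\cap S^{n+m-1}$ and is totally geodesic.
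\end{proof}

For the Euclidean case we use the standard monotonicity formula with a weight \cite[Chapter 1, \S3]{c-m}. Let $M^n\subset\R^{n+m}$ be a properly embedded minimal submanifold without boundary that passes through $0$. Let $X$ be the position vector, $X^N$ its normal part, $M_R=M\cap\{|X|<R\}$, and $\omega_n$ the volume of the unit ball of $\R^n$. Then every smooth function $\phi$ on $M$ satisfies
\begin{equation}\label{mono}
\begin{aligned}
R^{-n}\int_{M_R}\phi={}&\omega_n\phi(0)+\int_{M_R}\phi\,\frac{|X^N|^2}{|X|^{n+2}}\\
&+\frac12\int_0^Rt^{-n-1}\Big(\int_{M_t}(t^2-|X|^2)\,\De\phi\Big)dt.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}]
We may assume $f(0)=0$. Let $M$ be the graph and $B_R=\{x\in\R^n:|x|<R\}$. Since $1\le v\le3$, the map $f$ is $\sqrt8$-Lipschitz, $|x|\le|X|\le3|x|$ on $M$, and $\Vol(M_R)\le3\omega_nR^n$.

Take $\phi=v^9$ in \eqref{mono}. The left side is bounded in $R$, and all integrands on the right are nonnegative by Proposition \ref{p}. So the integral in $t$ converges at infinity, and its part over $[4R,5R]$ tends to $0$ as $R\to\infty$. For $t$ in this interval, the graph over $B_R$ lies in $M_t$, and $t^2-|X|^2\ge7R^2$ on it. Proposition \ref{p} therefore yields
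\begin{equation}\label{decay}
\lim_{R\to\infty}R^{2-n}\int_{B_R}|\De_0f|^2\,dx=0.
\end{equation}

By the Arzel\`a--Ascoli theorem, there are $R_k\to\infty$ such that the maps $F_k(x)=f(R_kx)/R_k$ converge locally uniformly to a Lipschitz map $L$ with $L(0)=0$. By \eqref{decay}, $\De_0F_k\to0$ in $L^2_{\rm loc}(\R^n)$. Hence $L$ is weakly harmonic, and so harmonic. Its gradient is bounded, so $L$ is linear by Liouville's theorem. For $\psi_k=F_k-L$ and any $\eta\in C_c^\infty(\R^n)$,
$$\int\eta\,|D\psi_k|^2=\frac12\int|\psi_k|^2\De_0\eta-\int\eta\,\psi_k\cdot\De_0F_k\longrightarrow0.$$
Thus, along a subsequence, $DF_k\to L$ almost everywhere. By bounded convergence,
\begin{align*}
R_k^{-n}\Vol(M_{R_k})&=\int_{\{|x|^2+|F_k(x)|^2<1\}}\big[\det(I+DF_k^TDF_k)\big]^{1/2}dx\\
&\longrightarrow\int_{\{|x|^2+|Lx|^2<1\}}\big[\det(I+L^TL)\big]^{1/2}dx=\omega_n.
\end{align*}

Now \eqref{mono} with $\phi=1$ forces $X^N\equiv0$, that is, $f(x)=Df(x)\,x$ for all $x$. So $f(tx)/t$ does not depend on $t>0$. Letting $t\to0$ gives $f(x)=Df(0)\,x$.
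\end{proof}

\end{document}
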